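# Long Quantum Poincaré Recurrences in the Diamagnetic Kepler Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poincaré recurrences in Hilbert space are studied for the hydrogen atom in a constant magnetic field, with no truncation of the basis and no random matrix hypothesis. Consider a bound state whose Rydberg populations decrease as $n^{-a}$. For every field strength, it is proved that a return to within $\varepsilon$ takes a time at least $\exp(c\varepsilon^{-1/a})$. For all fields outside a countable set, the mean recurrence time is $\exp[(\kappa+o(1))\varepsilon^{-2/(a-1)}]$, with an explicit constant $\kappa$ independent of the field. The classical mean recurrence time is at most a power of $1/\varepsilon$. The non-resonance condition behind the formation of a mixed state is also proved, for all but countably many sufficiently strong fields.

## 1. Introduction

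Recurrence is one of the few notions of classical dynamics that keep their meaning when there are no trajectories. Every superposition of bound states returns arbitrarily close to itself [2]. The time that this takes is harder to find, because it depends on the arithmetic of the energy levels.

Ugulava, Chotorlishvili, Kereselidze and Skrinnikov [1] studied the question for hydrogen in a strong magnetic field. Using a finite basis and a weakly modulated field, they found numerically that the mean quantum and classical recurrence times agree. They also derived the formation of a mixed state from a random matrix hypothesis.

General estimates of mean recurrence times were given by Peres [3] and Campos Venuti [4]. Rigorous lower bounds on the mean are known for non-resonant spectra [5] and for generic local spin Hamiltonians [6]. For the first recurrence, the closest result is that of Kotowski and Oszmaniec [7]; see also [8]. They prove an upper bound in terms of the number of appreciably populated levels. Their matching lower bound is for finitely many independent random levels. Approximate revivals of Rydberg packets are described in [9]. None of these works bounds the first recurrence of a given atom from below.

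The aim of this work is to obtain such a bound, together with the exact growth rate of the mean time. In atomic units the Hamiltonian is
$$H=-\tfrac12\Delta-\frac1r+\frac{B^2\rho^2}{8},\qquad r^2=\rho^2+z^2,\quad B>0. \tag{1.1}$$
We take functions with $L_z=0$ that are even in $z$. The levels $E_0\le E_1\le\dots$ below the Landau threshold $B/2$ are written as
$$E_n=\tfrac12(B-\xi_n),\qquad \xi_n=\nu_n^{-2}.$$
For a normalized state $\psi$, let $p_n$ be the population of level $n$. As in [1], put $d(t)=\|e^{-itH}\psi-\psi\|$.

Fix an observation step $T_0>0$, and let $t_1<t_2<\dots$ be the positive multiples of $T_0$ at which $d<\varepsilon$. The first and the mean recurrence times are
$$\tau(\varepsilon)=t_1,\qquad \bar\tau(\varepsilon)=\limsup_{j\to\infty}t_j/j .$$

The main result, Theorem 2, is that for **every** field, every state and all large real $t$,
$$1-|\langle\psi,e^{-itH}\psi\rangle|\ \ge\ c\min_{n\le C\log^2t}p_n. \tag{1.2}$$
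For a bound state with the usual Rydberg populations $p_n\sim bn^{-3}$, the right side is of order $(\log t)^{-6}$, and Theorem 3 gives
$$e^{c\varepsilon^{-1/3}}\le\tau(\varepsilon)\le e^{C/\varepsilon},\qquad \log\bar\tau(\varepsilon)\sim\kappa/\varepsilon . \tag{1.3}$$
Only the last relation excludes a countable set of fields.

Below, $c$ and $C$ denote positive constants that may change from line to line. Unless called absolute, they may depend on the fixed data.

## 2. Classical Consideration

For $L_z=0$ the classical phase space has coordinates $(\rho,z,p_\rho,p_z)$. Consider an energy shell $E'\le H\le E''<0$. It lies over the bounded region $r\le1/|E''|$, and over each point the momenta fill an area at most $2\pi(E''-E')$. So the shell has finite volume.

The flow, regularized at collisions, preserves this volume. By Kac's lemma [10], the mean number of steps needed to return to a subset is at most the volume of the shell divided by that of the subset. For a ball of radius $\varepsilon$ inside the shell,
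$$\bar\tau_{\rm cl}(\varepsilon)\le C\varepsilon^{-4}. \tag{2.1}$$
This holds whether the motion is regular or chaotic.

## 3. Quantum Consideration. The Rydberg Series

To follow the phases up to time $t$, one must know the levels with an error smaller than $1/t$. We therefore need the Rydberg–Ritz formula of quantum defect theory [11] with a very small remainder.

**Proposition 1.** *Fix $B>0$. For every large integer $K$ there is a function $F$, holomorphic for $|x|\ge K/100$ and real for real $x$, with*
$$|x^2F(x)|\le2,\qquad x^2F(x)\to1\quad(x\to\infty), \tag{3.1}$$
*and there are distinct indices $n(j)\le3K$, for $j=K,\dots,2K$, such that*
$$|\xi_{n(j)}-F(j)|\le e^{-c\sqrt K}. \tag{3.2}$$

The proof occupies this section. Write
$$L(\xi)=2H-B+\xi=-\partial_z^2+N-\frac2r+\xi,\qquad N=-\Delta_\perp+\frac{B^2\rho^2}4-B .$$
The operator $N$ acts in the space $\mathfrak h$ of radial functions in $L^2(\mathbb R^2)$ and has eigenvalues $0,2B,4B,\dots$. Let $\varphi$ be its normalized Gaussian ground state, $P$ the projection on $\varphi$, and $Q=1-P$. Wave functions are viewed as $\mathfrak h$-valued functions of $z$, and a prime denotes $\partial_z$.

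Since $1/r$ is relatively compact, the negative spectrum of $L(0)$ is discrete. Trial functions $\varphi\,\chi(z/R)$ with disjoint supports show that it is infinite. Moreover,
$$\#\{n:\nu_n\le x\}\le x+C. \tag{3.3}$$
To see this, impose a Neumann condition at $|z|=1/B$. The inner slab contributes finitely many levels. Outside it, replace $2/r$ by the larger $2/|z|$. Then only the channel $P$ binds, and its counting function exceeds that of the hydrogen $s$-levels by at most one.

### Coulomb functions

Put $q=\xi-2/z$. Let $f,g$ be the solutions of $w''=qw$ with
$$f=z+O(z^2),\qquad g=1-2z(\log2z+2\gamma_E-1)+O(z^2\log z),$$
where $\gamma_E$ is Euler's constant. They are entire in $\xi$, and $f'g-fg'=1$. For $\xi=\nu^{-2}$, the expansion of the Whittaker function at zero [13, §13.2, §13.14] shows that the decaying solution is
$$w_\nu=\frac{\pi}{\Gamma(\nu)}W_{\nu,1/2}(2z/\nu)=\sin\pi\nu\,\bigl(g-2\Theta(\nu)f\bigr), \tag{3.4}$$
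where
$$\Theta(\nu)=\frac{\Gamma'}{\Gamma}(1-\nu)-\log\nu+\frac1{2\nu}=\pi\cot\pi\nu+\Theta_0(\nu),\qquad \Theta_0(\nu)=\frac{\Gamma'}{\Gamma}(\nu)-\log\nu+\frac1{2\nu}.$$

Let $\mathbb D_K$ be the complex disc $|\xi|\le(200/K)^2$. For $\xi\in\mathbb D_K$ and $1\le z\le3K$,
$$|f|+|g|\le Cz^{1/4},\qquad |f'|+|g'|\le Cz^{-1/4}. \tag{3.5}$$
At $\xi=0$ these are the usual Bessel function bounds, valid for all $z\ge1$. They extend to $\mathbb D_K$ by variation of constants, since $\int_1^{3K}|\xi|z^{1/2}dz=O(K^{-1/2})$.

For $z>0$, the equation $L(\xi)v=0$ reads
$$v''=(q+N+U)v,\qquad U=\frac2z-\frac2r,\qquad 0\le U\le\frac{\rho^2}{z^3}.$$

### The solution regular at the nucleus

Put $\gamma=\sqrt B/2$ and $|v|_{z_0}=\sup_ze^{-2\gamma|z-z_0|}\|v(z)\|$.

**Lemma 1.** *There is $Z_0\ge1$ with the following property. Let $|\xi|$ be small and $L(\xi)v=h$. Suppose that $v=0$ for $z\le Z_0$ and $\|v\|+\|v'\|=O(e^{\gamma z})$. Then, uniformly in $z_0$,*
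$$|v|_{z_0}+|v'|_{z_0}\le C\bigl(\|Pv(z_0)\|+\|Pv'(z_0)\|+|h|_{z_0}\bigr).$$

*Proof.* We have $(-\partial_z^2+N)v=h_1$, where $h_1=h+(2/r-\xi)v$. Taylor's formula expresses $Pv$ through its Cauchy data at $z_0$ and $Ph_1$. The component $Qv$ is the convolution of $Qh_1$ with
$$(2\sqrt N)^{-1}e^{-\sqrt N|z|}Q, \tag{3.6}$$
because nonzero homogeneous solutions grow at a rate at least $\sqrt{2B}>2\gamma$ in one direction.

These integral operators and their first derivatives are bounded in $|\cdot|_{z_0}$, uniformly in $z_0$. Finally, $|h_1-h|_{z_0}\le(2/Z_0+|\xi|)|v|_{z_0}$, and this term is absorbed on the left. ∎

Let $\mathcal X$ be the space of even $v$ with $e^{-\gamma|z|}v\in L^2$, and let $\mathcal D=\{v\in\mathcal X:v'',Nv\in\mathcal X\}$. Double integration from zero in the channel $P$, together with (3.6), shows that
$$-\partial_z^2+N:\mathcal D\to\mathcal X\ \text{ is onto, with kernel }\mathbb C\varphi. \tag{3.7}$$
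Multiplication by $1/r$ is compact from $\mathcal D$ to $\mathcal X$. So $L(\xi)$ is Fredholm of index one for small $\xi$.

Lyapunov–Schmidt reduction turns $L(\xi)\Psi=0$ into $k$ linear equations in $k+1$ unknowns, with coefficients that are real convergent power series in $\xi$. Such a system has a nonzero solution in these series. After division by a power of $\xi$, we obtain a holomorphic family $\Psi_\xi\in\mathcal D$, real for real $\xi$, with
$$L(\xi)\Psi_\xi=0,\qquad\Psi_0\ne0.$$
Put $\chi=\langle\varphi,\Psi_\xi\rangle$, and define $\mathbf c(z,\xi)=(c_1,c_2)$ by $(\chi,\chi')=c_1(f,f')+c_2(g,g')$.

**Lemma 2.** *Uniformly in $\xi\in\mathbb D_K$, we have $\|\Psi_\xi\|+\|\Psi_\xi'\|\le CK^{1/4}$ on $[K,3K]$, and $\mathbf c(2K,\xi)$ tends to a nonzero real vector $\mathbf c_\infty$ as $K\to\infty$.*

*Proof.* Cut $\Psi_\xi$ off between $Z_0$ and $Z_0+1$ and apply Lemma 1. For $z\ge Z_0+1$ this gives
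$$\|\Psi_\xi(z)\|+\|\Psi_\xi'(z)\|\le C\bigl(|\chi(z)|+|\chi'(z)|+e^{-2\gamma z}\bigr). \tag{3.8}$$
Also $\chi''-q\chi=\langle U\varphi,\Psi_\xi\rangle$ and $\|U\varphi\|\le Cz^{-3}$. By variation of constants and (3.5),
$$|\mathbf c'|\le Cz^{-5/2}|\mathbf c|+Ce^{-2\gamma z}.$$
Gronwall's inequality bounds $\mathbf c$ for $z\le 3K$, which proves the first claim. It also gives $|\mathbf c(2K,\xi)-\mathbf c(Z,\xi)|\le CZ^{-3/2}$ for $Z_0+1\le Z\le2K$. Let $K\to\infty$ and then $Z\to\infty$. We obtain convergence to $\mathbf c_\infty=\lim_{z\to\infty}\mathbf c(z,0)$.

Suppose that $\mathbf c_\infty=0$. Gronwall's inequality from infinity and (3.8) then give $\Psi_0,\Psi_0'=O(|z|^{1/4}e^{-2\gamma|z|})$. The function $\dot\Psi=\partial_\xi\Psi_\xi|_{\xi=0}$ lies in $\mathcal D$ and satisfies $L(0)\dot\Psi=-\Psi_0$. Pair this equation with $\Psi_0$ and integrate by parts. The boundary terms vanish, so $\int\|\Psi_0\|^2dz=0$, a contradiction. ∎

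### The solution far from the nucleus

The coupling to higher Landau channels decays only as a power of $z$. We remove it by an optimally truncated series, as is done in adiabatic theory [12].

**Lemma 3.** *Fix $\delta>0$. For large $K$ there are polynomials $X,Y$ in $1/z$ and $\xi$, with real coefficients in the domain of $N$, such that for $z\ge K$ and $|\xi|\le1/K$,*
$$\|X-\varphi\|+\|Y\|+z\|X'\|+z\|Y'\|\le\delta,$$
*and every solution of $w''=qw$ satisfies*
$$\|L(\xi)(Xw+Yw')\|\le e^{-c\sqrt K}(|w|+|w'|).$$

*Proof.* Put $y=1/z$ and $M=\lfloor\eta\sqrt K\rfloor$, with $\eta$ small. First replace $U$ by
$$\tilde U=U\,1_{\rho\le M}=\sum_{j\ge1}u_j\rho^{2j}1_{\rho\le M}\,y^{2j+1},\qquad|u_j|\le1.$$
Then $Xw+Yw'$ is a solution provided that
$$X''+\mathcal TY=(N+\tilde U)X,\qquad2X'+Y''=(N+\tilde U)Y, \tag{3.9}$$
where $\mathcal TY=q'Y+2qY'$. We have
$$\mathcal Ty^i=(4i+2)y^{i+2}-2i\xi y^{i+1}.$$
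Thus $\mathcal T$ maps polynomials in $(y,\xi)$ bijectively onto those divisible by $y^2$. By induction on $i$, the absolute values of the coefficients of $\mathcal T^{-1}y^{i+2}$ sum to at most $1/(i+1)$. Hence, in the coefficient sum norm, $\mathcal T^{-1}\partial_z^2$ has norm at most $k$ in degree $k$.

Let a subscript $k$ denote the homogeneous part of degree $k$ in $(y,\xi)$. Start with $X_0=\varphi$ and $Y_0=0$, and solve (3.9) formally by the recursion
$$\begin{aligned}
NQX_k&=Q\bigl(X_{k-2}''+\mathcal TY_{k-2}-[\tilde UX]_k\bigr),\\
NQY_k&=Q\bigl(2X_{k-1}'+Y_{k-2}''-[\tilde UY]_k\bigr),\\
2PX_k'&=P\bigl([\tilde UY]_{k+1}-Y_{k-1}''\bigr),\\
\mathcal TPY_k&=P\bigl([\tilde UX]_{k+2}-X_k''\bigr).
\end{aligned}$$
Each right side is already known, since $\tilde U$ begins in degree three. The last two are divisible by $y^2$, so these equations are solvable. We take $PX_k$ with no $\xi^k$ term.

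Let $\sigma_k$ be the sum of the norms $\|e^\rho\,\cdot\|$ of all coefficients of $X_k$ and $Y_k$. The operators $P$ and $N^{-1}Q$ are bounded in this weighted norm. For the second, this follows from its boundedness in $\mathfrak h$ and Agmon's inequality
$$\operatorname{Re}\langle e^{2\rho}v,Nv\rangle\ge\int(B^2\rho^2/4-B-1)e^{2\rho}|v|^2 .$$
For $k\le M$, the third equation costs one factor $M$ on $Y_{k-1}$, and the fourth costs one factor $M$ on $PX_k$. The $j$-th term of $\tilde U$ costs $M^{2j}$ and refers back at least $2j-1$ steps. The first two equations cost at most $CM$ per step. Therefore
$$\sigma_k\le C\sum_{l=1}^kM^{2l}\sigma_{k-l},\qquad\text{and so}\qquad\sigma_k\le(C_1M^2)^k,$$
with $C_1$ independent of $\eta$.

For $|y|,|\xi|\le1/K$, the terms of degree $k$ are at most $\vartheta^k$, where $\vartheta=C_1\eta^2$. Truncate the series at $k=M$. The first claim follows when $\eta$ is small. The residual in (3.9) contains only terms of degree above $M$, and is $O(M^2\vartheta^{M-1})$. Restoring $U$ on $\rho>M$ adds $O(e^{-M})$, because of the weight $e^\rho$. ∎

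### Matching

*Proof of Proposition 1.* For $\xi\in\mathbb D_K$, choose $w=\alpha f+\beta g$ so that $\langle\varphi,Xw+Yw'\rangle$ and $\chi$ have the same Cauchy data at $z=2K$. Note that
$$(Xw+Yw')'=(X'+qY)w+(X+Y')w'.$$
So, in the coordinates $(w,\sqrt z\,w')$, the map to be inverted is $I+O(\delta)$. By (3.5) and Lemma 2,
$$(\alpha,\beta)=\mathbf c_\infty+O(\delta)+o(1). \tag{3.10}$$
The functions $\alpha,\beta$ are holomorphic on $\mathbb D_K$ and real for real $\xi$. Fix $\delta$ small.

Apply Lemma 1, with $z_0=2K$, to $\Psi_\xi-Xw-Yw'$ cut off near the ends of $[K,3K]$. The cutoff contributes $O(K^{1/4}e^{-2\gamma K})$. It follows that this difference and its derivative are $O(e^{-c\sqrt K})$ on $[2K,2K+1]$.

Suppose that $\xi=\nu^{-2}>0$ and that $w$ decays at infinity. Join $\Psi_\xi$ smoothly to $Xw+Yw'$ on $[2K,2K+1]$, and extend the result to an even function $\Phi$. On $I=(2K+1,\infty)$ we have $|w''|\le|w|$. Hence $\|w\|_{H^2(I)}\le C\|w\|_{L^2(I)}$, and
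$$\|\Phi\|\ge\tfrac12\|w\|_{L^2(I)}\ge c\bigl(|w|+|w'|\bigr)(2K+1)\ge cK^{-1/4}.$$
With Lemma 3 this gives $\|L(\xi)\Phi\|\le e^{-c\sqrt K}\|\Phi\|$. By the spectral theorem, $-\xi$ is within $e^{-c\sqrt K}$ of the spectrum of $L(0)$.

By (3.4), $w$ decays exactly when
$$(\alpha+2\beta\Theta_0(\nu))\sin\pi\nu+2\pi\beta\cos\pi\nu=0. \tag{3.11}$$
Stirling's series for $\Theta_0$ is a series in $\xi=\nu^{-2}$ with no constant term. Its $k$-th coefficient is at most $(2k)!$ in modulus, and for $\nu>0$ the remainder is bounded by the first omitted term [13, §5.11]. Keep $\lfloor\sqrt K\rfloor$ terms. The resulting polynomial $\Theta_K(\xi)$ is $O(K^{-2})$ on $\mathbb D_K$, and differs from $\Theta_0$ by $O(e^{-\sqrt K})$ for positive $\xi\in\mathbb D_K$.

By (3.10) we can write
$$(\alpha+2\beta\Theta_K,\ 2\pi\beta)=R\,(\cos\pi\mu,\ \sin\pi\mu).$$
Here $R$ and $\mu$ are holomorphic on $\mathbb D_K$ and real for real $\xi$, with $|R|\ge c$ and $|\mu|\le C$. Equation (3.11) takes the form
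$$\sin\pi\bigl(\nu+\mu(\nu^{-2})\bigr)+O(e^{-\sqrt K})=0.$$

For $|x|\ge K/100$, the equation $x=\nu+\mu(\nu^{-2})$ has a holomorphic solution $\nu(x)=x+O(1)$. This follows by contraction, since Cauchy's estimate gives $\partial_\nu\mu(\nu^{-2})=O(1/K)$. The function $F(x)=\nu(x)^{-2}$ satisfies (3.1).

For each integer $j\in[K,2K]$, the intermediate value theorem gives a root of (3.11) within $O(e^{-\sqrt K})$ of $\nu(j)$. This proves (3.2). The values $F(j)$ are at least $cK^{-3}$ apart, so the indices $n(j)$ are distinct. They are at most $3K$ by (3.3). ∎

## 4. Independence of the Levels. Formation of the Mixed State

In [1] the phases of different levels are assumed to be random. The following theorem replaces that assumption.

**Theorem 1.** *Fix $T_0>0$. For every $B>0$ outside a countable set there is $n_0$ such that the numbers $2\pi/T_0$ and $E_n$, $n\ge n_0$, are linearly independent over $\mathbb Q$. There is an absolute constant $B_1$ such that $n_0=0$ for all such $B\ge B_1$.*

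We use the familiar method of continuing a non-resonance property analytically in a parameter; compare [14]. Rescaling lengths by $\sqrt B$ turns $L(\xi)/B$ into
$$-\partial_z^2+N|_{B=1}+\frac\xi B-\frac{2}{\sqrt B\,r}. \tag{4.1}$$
So the levels lie on countably many analytic branches $\xi(B)$, counted with multiplicity [15, Ch. VII]. Along each branch $\xi/B$ decreases with $B$. A branch therefore continues to all smaller fields. It continues to all larger fields unless it *escapes*, that is, unless $\xi\to0$ at a finite field.

As $B\to\infty$, relative boundedness of $1/r$ gives $\xi_n\le\xi_0=o(B)$. Then (4.1) is a small perturbation of (3.7), and its kernel in $\mathcal D$ is one-dimensional. Hence there is $B_1$ such that all levels are simple for $B>B_1-1$. Each $\xi_n(B)$ is analytic there.

**Lemma 4.** *Of the branches present at a given field $B_0$, only finitely many escape.*

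*Proof.* We may assume $B_0<B_1$. On a rectangle $\Pi=[0,\xi_*]\times[B_0,B_1]$ with $\xi_*$ small, the operator (4.1) is Fredholm of index one from $\mathcal D$ to $\mathcal X$. Let $k(\xi,B)$ be the dimension of its cokernel. The cokernel consists of exponentially decaying eigenfunctions, and the kernel contains all eigenfunctions. Thus
$$k\le\text{multiplicity of the level }\xi\le k+1. \tag{4.2}$$

The sets $\{k\ge j\}$, $j\ge1$, are locally defined by minors of an analytic matrix. They have empty interior by (4.2). Hence $\{k\ge1\}\cap\Pi\cap\{\xi>0\}$ is a finite union of points and connected analytic arcs, with $k$ constant on each arc [16].

By (4.2), countability and analyticity, each arc is contained in at least $k$ branches. Call the finitely many branches that contain an arc *exceptional*. By (4.2) again, at most one further branch passes through any point of an arc. So all meetings of non-exceptional branches in $\Pi$ occur in a fixed finite set.

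Suppose that a non-exceptional branch $\xi(B)$ escapes at $B_*$. Choose $B'<B_*$ so that on $[B',B_*)$ it stays in $\Pi$ and avoids that finite set. Infinitely many branches exist at $B_*$, and all continue back to $B'$. Among them is a non-exceptional branch whose value at $B'$ is below $\xi(B')$. Near $B_*$ its value is above $\xi(B)$. The two branches must meet, a contradiction. ∎

The next lemma is the strong-field equation of Karnakov and Popov [17]. Rigorous one-dimensional reductions are due to Brummelhuis and Duclos [18]. We derive the form needed here.

**Lemma 5.** *As $B\to\infty$, we have $\xi_0\to\infty$. For each fixed $n\ge1$, the number $\nu_n(B)$ is within $O(B^{-1/5})$ of the root near $n$ of*
$$\Theta(\nu)=\Lambda,\qquad\Lambda=\tfrac12\log B+\mathrm{const}.$$

*Proof.* Put $V_1=\langle\varphi,(2/r)\varphi\rangle$ and $V_2=V_1+B^{-1}\|Q(2/r)\varphi\|^2$. For large $B$, (4.1) gives $QL(0)Q\ge BQ$. Complete the square in the off-diagonal term and use the min–max principle. This places $-\xi_n$ between the $n$-th Neumann eigenvalues of $-\partial_z^2-V$ on $(0,\infty)$ for $V=V_2$ and $V=V_1$. It suffices to treat these two operators.

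By scaling, $V_1=\sqrt B\,v(\sqrt Bz)$, where $v$ is bounded and $v(s)=2/s+O(s^{-3})$. Also $V_2-V_1$ is a fixed integrable function of $\sqrt Bz$. With $z_1=B^{-1/4}$, both potentials satisfy
$$\int_0^{z_1}V=2\log(\sqrt Bz_1)+\mathrm{const}+O(B^{-1/2}),\qquad\int_{z_1}^\infty\Bigl|V-\frac2z\Bigr|=O(B^{-1/2}),$$
with the same constant.

A fixed trial function shows that the lowest eigenvalue tends to $-\infty$. The next one is at least the lowest Dirichlet eigenvalue, which is at least $-1-o(1)$ because $V_1\le2/z$. So exactly one eigenvalue has $\nu<1/2$.

Fix an integer $J$, and let $\nu$ range over a small complex neighbourhood of $[\frac12,J+\frac12]$. The Volterra equation from infinity gives a decaying solution $\tilde w$, holomorphic in $\nu$. Its Cauchy data at $z_1$ are those of (3.4), up to $O(B^{-1/2}\log B)$. On $[0,z_1]$ we then have $\tilde w=\sin\pi\nu+O(z_1\log B)$. Therefore
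$$\tilde w'(0)=\tilde w'(z_1)+\int_0^{z_1}(V-\nu^{-2})\tilde w=2\sin\pi\nu\,\bigl(\Lambda-\Theta(\nu)\bigr)+O(B^{-1/5}).$$
Divide by $\Lambda$ and apply Rouché's theorem. There is one zero near each of $1,\dots,J$, with the stated accuracy, and there are no others. ∎

*Proof of Theorem 1.* The trigamma function is positive on the real axis, so $\Theta'<0$ between the poles of $\Theta$. These poles are simple and lie at the positive integers, and $\Theta(0+)=+\infty$. Hence there is an increasing analytic function $\mathcal N$ on $(0,\infty)$ with
$$\Theta(\mathcal N(x))=\pi\cot\pi x,\qquad\mathcal N(n)=n\quad(n=1,2,\dots).$$
Define $s\sim2/\log B$ by $\pi\cot\pi s=\Lambda$. By Lemma 5, $\nu_n(B)=\mathcal N(n+s)$ up to an error smaller than every power of $s$.

Suppose that $k_*+\sum_{n=0}^Jk_nE_n(B)=0$ for all $B\ge B_1$, with real coefficients. Since $\xi_0=o(B)$, we get $\sum k_n=0$. Since $\xi_0\to\infty$ while the other $\xi_n$ stay bounded, we then get $k_0=0$. So the function
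$$2k_*-\sum_{n=1}^Jk_n\,\mathcal N(n+s)^{-2},$$
analytic for $s>-1$, vanishes to infinite order at $s=0$. It vanishes identically. At $s=j$ this gives
$$\sum_{n=1}^J\frac{k_n}{(n+j)^2}=2k_*\qquad(j=0,1,2,\dots).$$
The left side is a rational function of $j$ whose terms have distinct poles. Hence all the coefficients vanish.

The non-escaping branches are analytic on $(0,\infty)$ and coincide with distinct $\xi_n$ for $B\ge B_1$. So each nontrivial integer relation between their energies and $2\pi/T_0$ holds only on a discrete set of fields. There are countably many such relations. Lemma 4 completes the proof. ∎

Take a field $B\ge B_1$ outside the countable set, and a superposition of the levels $E_n$. Averaged over the times $kT_0\le T$, each off-diagonal element of the density matrix is a geometric sum of size $O(1/T)$. The averaged state is the mixture $\bar\varrho=\sum p_n|n\rangle\langle n|$.

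Theorem 1 also supplies the non-degeneracy of gaps assumed in the equilibration bound of Reimann and Short [19]. For any bounded observable $O$, the mean square deviation of its expectation from $\operatorname{tr}O\bar\varrho$ is therefore
$$\sum_{n\ne m}p_np_m|O_{nm}|^2\le\|O\|^2\sum_np_n^2 .$$
The state itself remains pure, and we now estimate when it returns.

## 5. Quantum Poincaré Recurrences

At a return, the numbers $tF(j)/4\pi$ must all be nearly equal modulo one. We show that analyticity of $F$ forbids this.

The statement is a finite relative of Pisot's theorem on square-summable distances to the integers [20]. The counting step adapts the pigeonhole method of Bloch and Pólya [21]. We also use a theorem of Borwein and Erdélyi [22]: *a nonzero polynomial with coefficients in $\{0,\pm1\}$ has maximum modulus at least $e^{-C/\ell}$ on every arc of the unit circle of small length $\ell$, with $C$ absolute.*

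**Proposition 2.** *For every sufficiently large $A$ there are $\eta,t_0>0$ with the following property. Let $t\ge t_0$ and $K=\lceil A\log^2t\rceil$. Let $F$ be holomorphic for $|x|\ge K/100$, real for real $x$, and subject to (3.1). Then for all real $\theta$,*
$$\sum_{j=K}^{2K}\operatorname{dist}\bigl(tF(j)+\theta,\mathbb Z\bigr)^2\ge\eta^2 .$$

*Proof.* Put $u=\log t$ and $D=\lfloor\delta u\rfloor$. We choose a small absolute $\delta$, then $A$, then $\eta$, and finally $t_0$. In this proof $C$ is absolute.

Take $0\le\theta<1$ and $h=tF+\theta$. Suppose that $h(j)=m_j+r_j$, with $m_j\in\mathbb Z$ and $\sum r_j^2<\eta^2$. For a polynomial $\sigma=\sum\sigma_lx^l$, write $(\sigma*m)_j=\sum_l\sigma_lm_{j+l}$.

*Step 1: a recurrence relation for the integers $m_j$.* Consider the $2^{D^2}$ polynomials with coefficients $\sigma_0,\dots,\sigma_{D^2-1}=\pm1$, and let $K\le j\le2K-D^2$. The average of $\|\sigma*r\|_2^2$ over these polynomials is at most $D^2\eta^2$. Keep those with $\|\sigma*r\|_2\le\sqrt2D\eta$. They form at least half of the total.

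Since $|h|\le t$ for $|x-j|\le K/2$, Taylor's formula gives
$$(\sigma*h)_j=\sum_{k\ge0}h_k(j)\mu_k,\qquad|h_k(j)|\le t,\qquad\mu_k=\sum_l\sigma_l(2l/K)^k .$$
Here $|\mu_k|\le D^2A^{-k}$. The terms with $k\ge J=\lceil2u/\log A\rceil$ contribute at most $2D^2/t$.

Sort the polynomials by the intervals of length $t^{-2}$ that contain $\mu_0,\dots,\mu_{J-1}$. There are at most $t^{3J}$ classes, and $t^{3J}\le2^{D^2/3}$ if $\log A\ge30/\delta^2$. Within a class, the vectors $\sigma*h$ differ by $o(1)$ in $\ell^2$. So the integer vectors $\sigma*m$ differ by at most $3D\eta$.

An integer vector of squared length at most $v=\lfloor9D^2\eta^2\rfloor$ has $\ell^1$ norm at most $v$. In $\mathbb Z^K$ there are at most $(2e(K+v)/v)^v$ such vectors. Since $K/D^2$ is bounded, this number is at most $2^{D^2/3}$ for small $\eta$.

Thus at least $2^{D^2-1}$ polynomials produce at most $2^{2D^2/3}$ vectors $\sigma*m$. Two of them produce the same vector. Half their difference is a nonzero polynomial $R$ of degree below $D^2$, with coefficients in $\{0,\pm1\}$, such that
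$$(R*m)_j=0\qquad(K\le j\le2K-D^2). \tag{5.1}$$

*Step 2: a multiple of $R$ that is not too small near $1$.* Let $M(\lambda)=\max_{|s|\le\lambda}|R(e^{-s})|$. The Borwein–Erdélyi theorem gives $M(1/D)\ge e^{-CD}$, while $M(2/D)\le D^2e^{2D}$.

By Hadamard's three circles theorem, $\log M$ is convex in $\log\lambda$. Its slope for $\lambda\le1/D$ is therefore at most $C_1D$, where $C_1\ge1$ is an absolute integer. On the imaginary axis we also have $|R(e^{-s})|\le D^2\le e^{CD}M(1/D)$. With $\lambda_0=D/K$, it follows that for all real $y$,
$$|R(e^{-iy})|\le e^{CD}\max(1,|y|/\lambda_0)^{C_1D}M(\lambda_0). \tag{5.2}$$

Put $q=\lfloor K/(200C_1D)\rfloor$ and
$$G(x)=R(x)\,(1-x)\Bigl(\frac{1+x+\dots+x^{q-1}}q\Bigr)^{C_1D}.$$
Then $\deg G\le K/100$. At $x=e^{-iy}$ with $|y|\le\pi$, the fraction has modulus at most $\min(1,\pi/(q|y|))$. So (5.2) gives $|G|\le e^{CD}M(\lambda_0)$ on the unit circle.

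At $x=e^{-s}$ with $|s|=\lambda_0$, the fraction has modulus at least $1/2$, and $|1-x|\ge\lambda_0/2$. Rescale $G=\sum g_lx^l$ so that $\sum|g_l|=1$. Since $\log K=o(D)$, we obtain
$$\max_{|s|=\lambda_0}|G(e^{-s})|\ge e^{-CD}. \tag{5.3}$$

*Step 3: $G$ almost annihilates $F$.* Put $F_G(x)=\sum g_lF(x+l)$. For $K\le j\le3K/2$, (5.1) and $G(1)=0$ give $tF_G(j)=(G*r)_j$. Hence $|F_G(j)|\le e^{-u}$ at these points.

As a function of $\omega=K/x$, $F_G$ is holomorphic and bounded by $1$ for $|\omega|\le50$. Take $n=\lfloor u/8\rfloor$ nodes
$$\omega_k=\frac{K}{K+k\lfloor K/2n\rfloor},\qquad k=1,\dots,n.$$
They lie in $[\frac23,1]$ and satisfy $|\omega_k-\omega_l|\ge|k-l|/(9n)$. For $|\omega|\le1$, the Lagrange interpolation polynomial has modulus at most
$$e^{-u}\frac{(36n)^{n-1}}{(n-1)!}\le e^{5n-u}.$$
Hermite's contour formula bounds the interpolation error by $2(2/49)^n$. Therefore
$$|F_G(x)|\le e^{-u/3}\qquad(|x|\ge K). \tag{5.4}$$

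*Step 4: the contradiction.* Define the entire function
$$\hat F(s)=\frac1{2\pi is}\oint_{|x|=K}F(x)e^{sx}\,dx,$$
and define $\hat F_G$ in the same way. By (3.1), $\hat F(0)=1$. Shifting the contour gives $\hat F_G(s)=G(e^{-s})\hat F(s)$. On the circle $|s|=2\lambda_0$, (3.1) and (5.4) yield
$$|\hat F|\le e^{2D},\qquad|\hat F_G|\le K^2e^{2D-u/3}.$$

By Jensen's inequality, $\log|\hat F|$ has nonnegative mean on this circle. So its negative part has mean at most $2D$. For $|s|\le\lambda_0$ the Poisson kernel of the circle is at most $3$, and subharmonicity gives
$$\log|G(e^{-s})|\le2\log K+2D-u/3+6D\le9D-u/3 .$$
Since $D\le\delta u$, this contradicts (5.3) when $\delta$ is small. ∎

**Theorem 2.** *For every $B>0$ there are $c,C,t_0>0$ such that for all $t\ge t_0$ and all real $\theta$,*
$$\sum_{n\le C\log^2t}\bigl|e^{-itE_n}-e^{i\theta}\bigr|^2\ge c .$$
*Consequently (1.2) holds for every normalized state.*

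*Proof.* Put $t'=t/4\pi$ and $K=\lceil A\log^2t'\rceil$, and take $F$ from Proposition 1. For a suitable $\theta'$ independent of $n$,
$$|e^{-itE_n}-e^{i\theta}|\ge4\operatorname{dist}(t'\xi_n+\theta',\mathbb Z).$$
By (3.2), the vectors $(t'\xi_{n(j)})_j$ and $(t'F(j))_j$ differ in $\ell^2$ by at most $t'\sqrt{K+1}\,e^{-c\sqrt K}$. This tends to zero if $A$ is large. Proposition 2 now gives the first claim.

The second follows from
$$2-2|\langle\psi,e^{-itH}\psi\rangle|=\min_\theta\|e^{-itH}\psi-e^{i\theta}\psi\|^2\ge\min_\theta\sum_np_n|e^{-itE_n}-e^{i\theta}|^2.\qquad∎$$

**Theorem 3.** *Let $\sum p_n=1$, $p_n>0$ and $p_n\sim bn^{-a}$, where $a>1$ and $b>0$.*

*(i) For every $B>0$ and all small $\varepsilon$,*
$$\exp\bigl(c\varepsilon^{-1/a}\bigr)\le\tau(\varepsilon)\le\exp\bigl(C\varepsilon^{-2/(a-1)}\bigr).$$
*The lower bound also holds for every interval $t_{j+1}-t_j$, and for every real $t\ge T_0$ with $d(t)<\varepsilon$.*

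*(ii) For every $B$ outside the countable set of Theorem 1,*
$$\lim_{\varepsilon\to0}\varepsilon^{2/(a-1)}\log\bar\tau(\varepsilon)=\kappa=(a-1)(2b)^{\frac1{a-1}}\Bigl(\frac{J_a}a\Bigr)^{\frac a{a-1}}.$$
*Here $J_a=\int_0^\infty\bigl(x^{-a}-\log I_0(x^{-a})\bigr)dx$, and $I_0$ is the modified Bessel function.*

*Proof.* By (1.2), $d(t)\ge c(\log t)^{-a}$ for large $t$. On any bounded interval $[T_0,t_0]$, the continuous function $d$ has no zero, because distinct populated levels come arbitrarily close together. This proves the lower bound. It applies to the intervals because $d(t_{j+1}-t_j)<2\varepsilon$.

Let $\mathcal G$ be the closed subgroup of $(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$ generated by $\omega=(T_0E_n)_n$, and let $\mathfrak m$ be its Haar probability measure. Put
$$S(\theta)=\sum_n2p_n(1-\cos\theta_n),$$
so that $d(kT_0)^2=S(k\omega)$. The points $k\omega$ are equidistributed in $\mathcal G$, and $S$ is continuous. Hence
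$$\frac{T_0}{\mathfrak m(S\le\varepsilon^2)}\le\bar\tau(\varepsilon)\le\frac{T_0}{\mathfrak m(S<\varepsilon^2)}. \tag{5.5}$$

For $s>0$ the function $e^{-sS}$ has nonnegative Fourier coefficients. Its mean over a closed subgroup is therefore at least its mean over the whole torus:
$$\int e^{-sS}d\mathfrak m\ge\prod_ne^{-2sp_n}I_0(2sp_n)=\exp\bigl[-(1+o(1))J_a(2bs)^{1/a}\bigr]. \tag{5.6}$$
The last equality, as $s\to\infty$, is a Riemann sum estimate. It is valid because $x-\log I_0(x)$ is increasing, is at most $x$, and is $O(\log x)$ at infinity.

It follows that $\mathfrak m(S<x)\ge e^{-Cs^{1/a}}-e^{-sx}$ for large $s$. Taking $s=(2C/x)^{a/(a-1)}$ gives $\mathfrak m(S<x)\ge\exp(-C'x^{-1/(a-1)})$ for small $x$. By the triangle inequality, the translates of $\{S<\varepsilon^2/4\}$ by $k\omega$, $0\le k<\tau/T_0$, are disjoint. So $\tau\le T_0/\mathfrak m(S<\varepsilon^2/4)$, which completes (i).

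In case (ii), Theorem 1 shows that the coordinates $\theta_n$, $n\ge n_0$, are independent and uniform under $\mathfrak m$. Dropping the other terms of $S$ bounds $\int e^{-sS}d\mathfrak m$ above by the product in (5.6) taken over $n\ge n_0$. The omitted factors change the logarithm by $O(\log s)$. Thus
$$-\log\int e^{-sS}d\mathfrak m\sim J_a(2bs)^{1/a}.$$

We now use de Bruijn's Tauberian theorem [23, Theorem 4.12.9]. It states that if $S\ge0$ and $-\log\int e^{-sS}d\mathfrak m\sim C_0s^\alpha$ with $0<\alpha<1$, then
$$-\log\mathfrak m(S\le x)\sim(1-\alpha)\,C_0^{1/(1-\alpha)}(\alpha/x)^{\alpha/(1-\alpha)}\qquad(x\to0).$$
By monotonicity the same holds for $\{S<x\}$. Take $\alpha=1/a$, $C_0=J_a(2b)^{1/a}$ and $x=\varepsilon^2$, and use (5.5). ∎

Comparison with (2.1) shows that, in every constant field, the quantum recurrence time of these states exceeds any power of the classical mean time as $\varepsilon\to0$. Their histogram of intervals between returns is empty up to $\exp(c\varepsilon^{-1/a})$. So an agreement of the two times at a fixed accuracy, such as that reported in [1], cannot hold at high accuracy for the unmodulated atom.

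The exact exponent of the first recurrence, which lies between $1/a$ and $2/(a-1)$, is not determined here. The shape of the distribution on the scale $\bar\tau$ and the case of a modulated field also remain open.
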